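\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}\newcommand{\K}{\mathcal K}\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}\newcommand{\X}{\mathcal X}\newcommand{\Z}{\mathcal Z}
\newcommand{\Spc}{\mathcal S}\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}\newcommand{\Logos}{\mathrm{Logos}}
\newcommand{\CAT}{\widehat{\mathrm{Cat}}_\infty}
\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}\newcommand{\hyp}{\mathrm{hyp}}
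\newcommand{\lrar}{\longrightarrow}\newcommand{\wtl}{\widetilde}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Lex}{Lex}\DeclareMathOperator{\Ins}{Ins}\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Tw}{Tw}\DeclareMathOperator{\Shv}{Shv}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Nbd}{Nbd}\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\colim}{colim}

\title[The cotangent complex of a homotopy theory]{The cotangent complex of a homotopy theory and the tangent category of the point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz, Nuiten and Prasma computed the tangent category and the cotangent complex of an $\infty$-category. We solve the corresponding problem for presentable $\infty$-categories and for $\infty$-topoi. The tangent category at a presentable $\infty$-category consists of the accessible sections of its own tangent bundle, and the cotangent complex is the section which sends each object to its cotangent complex. At an $\infty$-topos one obtains the left exact sections. Every bounded $\infty$-topos turns out to have trivial cotangent complex. Nevertheless the tangent category of the point is large: it contains the opposite of the $\infty$-category of $T(n)$-local spectra for every prime and every $n\geq1$, and the Bousfield--Kuhn functor appears as a tangent spectrum. As an application we construct continuum many hypercomplete coherent $\infty$-topoi whose $\infty$-category of points is contractible, and tell them apart by their cotangent complexes.
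\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cotangent complex formalism attaches a linear approximation to every object of a homotopy theory. If $x$ is an object of a presentable $\infty$-category $\C$, then the \textbf{tangent category} at $x$ is the stabilization $\T_x\C=\Sp(\C_{/x})$, and the \textbf{cotangent complex} $L_x\in\T_x\C$ is the suspension spectrum of $\id_x$. Maps out of $L_x$ form the Quillen cohomology of $x$, which classifies small extensions and receives obstruction classes. As $x$ varies the tangent categories form the \textbf{tangent bundle} $\T\C\to\C$, of which $x\mapsto L_x$ is a section \cite[\S7.3]{HA}.

In \cite{HNP}, Harpaz, Nuiten and Prasma apply this formalism to $\infty$-categories themselves. They show that a spectrum object over an $\infty$-category is the same as a diagram of spectra on its twisted arrow category. Their computation treats all functors alike. However, the $\infty$-categories in which one does homotopy theory are usually presentable, or even $\infty$-topoi, and one wants to deform them as such. The first objects to study are then the $\infty$-category $\PrL$ of presentable $\infty$-categories and colimit preserving functors, and the $\infty$-category $\Logos$ of $\infty$-topoi and functors which preserve colimits and finite limits. The latter is opposite to the $\infty$-category of $\infty$-topoi and geometric morphisms. It stands to it as commutative rings stand to affine schemes \cite{AJ}.

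Let us call an accessible section of $\T\C\to\C$ a \textbf{vector field} on $\C$. Our first result says that the infinitesimal geometry of a homotopy theory is governed by the infinitesimal geometry of its objects.

\begin{thm}[\ref{t:tangent}, \ref{p:cotangent}, \ref{t:bounded}]\label{t:intro1}
Let $\C$ be a presentable $\infty$-category.
\begin{enumerate}
\item The tangent category $\T_\C\PrL$ is equivalent to the $\infty$-category of vector fields on $\C$. The cotangent complex of $\C$ corresponds to the vector field $x\mapsto L_x$.
\item If $\C$ is an $\infty$-topos, then $\T_\C\Logos$ is equivalent to the $\infty$-category of left exact vector fields. The cotangent complex is the universal left exact vector field under $x\mapsto L_x$. It vanishes if $\C$ is bounded.
\end{enumerate}
\end{thm}

The $\infty$-topoi of sheaves on ordinary sites are bounded, so the last assertion might suggest that there is nothing to study. This is far from true, even at the $\infty$-topos $\Spc$ of spaces, which plays the role of the point. If $p$ is a point of an $\infty$-topos $\X$, then $\X$ has a cotangent complex $L_p\in\T_\Spc\Logos$ at $p$. For a coefficient object $N$ we call $\TT_p(\X;N)=\map(L_p,N)$ the \textbf{tangent spectrum} of $\X$ at $p$.

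\begin{thm}[\ref{c:point}, \ref{c:etale}, \ref{t:chromatic}]\label{t:intro2}
The tangent category $\T_\Spc\Logos$ is the $\infty$-category of accessible left exact functors from pointed spaces to spectra. Moreover:
\begin{enumerate}
\item For a pointed space $(X,x)$ we have $\TT_x(\Spc_{/X};N)\simeq N(X)[-1]$. The cotangent complex of $\Spc_{/X}$ at $x$ remembers exactly the homotopy type of $\Omega^kX$ for $k\gg0$.
\item For every prime and every $n\geq 1$ there is a fully faithful functor $\Sp_{T(n)}^{\op}\to\T_\Spc\Logos$. The tangent spectrum of $\Spc_{/X}$ with coefficients in the image of the $T(n)$-local sphere is $\Phi_n(X)[-1]$, where $\Phi_n$ is the Bousfield--Kuhn functor.
\end{enumerate}
\end{thm}

In other words, periodic homotopy groups can be regarded as infinitesimal information, carried by a space when it is viewed as an $\infty$-topos. This information is complementary to the one held in the Postnikov tower.

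In \cite{HNP} the cotangent complex is used to detect equivalences, by way of a Hurewicz principle. For $\infty$-topoi the standard tool for this purpose is Lurie's conceptual completeness theorem \cite[Theorem A.9.0.6]{SAG}. It says that a coherent morphism of bounded coherent $\infty$-topoi is an equivalence if it induces an equivalence on points. Some hypothesis is clearly needed, since points do not distinguish an $\infty$-topos from its hypercompletion or its Postnikov completion. We show that without boundedness even the point itself cannot be recognized in this way.

\begin{thm}[\ref{c:many}, \ref{c:acyclic}]\label{t:intro3}
There are continuum many pairwise inequivalent $\infty$-topoi which are hypercomplete, coherent and locally coherent, and whose $\infty$-category of points is contractible. They are distinguished by their cotangent complexes. There is also such an $\infty$-topos which is not equivalent to $\Spc$, although its cotangent complex at its unique point vanishes.
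\end{thm}

The second example is an analogue of an acyclic space. It shows that points and tangent spectra together do not yield a Hurewicz theorem for $\infty$-topoi.

We should be plain about the scope of these results. They extend \cite{HNP} to a new class of objects, with unexpected consequences, but they do not settle a major open problem. In particular they say nothing about the $(\infty,n)$-categorical applications, such as the cobordism hypothesis, towards which that work was directed. We also do not classify the left exact functors appearing in Theorem~\ref{t:intro2}.

\subsection{Relation to other work}
The essential input is the computation of \cite{HNP}, recalled in \S\ref{s:recall}. Its authors continued with $(\infty,2)$-categories in \cite{HNP2} and with $k$-invariants of $(\infty,n)$-categories in \cite{HNP3}. Tangent categories of small stable $\infty$-categories are studied by Harpaz, Nikolaus and Saunier \cite{HNS}.

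Infinitesimal structures on $\infty$-topoi have been considered by Ching \cite{Chi} and by Anel, Biedermann, Finster and Joyal \cite{ABFJ}. Their basic thickening of the point is the $\infty$-topos of parametrized spectra, whose projection to $\Spc$ is a localization. The thickenings studied here are of a different kind, as the projection of a spectrum object is always conservative. To our knowledge the tangent categories of $\Logos$ have not been computed before.

Several of our tools are standard. The construction in \S\ref{s:coalg} is a variant of the lax equalizers of \cite[\S II.1]{NS}. That it yields an $\infty$-topos parallels the classical theorem on coalgebras for a left exact comonad \cite[A4.2.1]{Joh}. Inverting the loop functor goes back to Heller \cite{Hel}. The telescopic functors are due to Bousfield and Kuhn \cite{Bou,Kuh}, and all the chromatic content of Theorem~\ref{t:intro2}(2) comes from theorems of Heuts \cite{Heu} and Shi \cite{Shi}. The examples in \S\ref{s:germs} are hypercomplete versions of the classifying $\infty$-topoi of pro-spaces \cite{Hoy}. Products of Eilenberg--MacLane spaces were used by Morel and Voevodsky \cite{MV} to show that Postnikov towers need not converge.

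\section{The cotangent complex of a homotopy theory}

In this section we prove Theorem~\ref{t:intro1}. After recalling the result of \cite{HNP} in \S\ref{s:recall}, we construct a supply of extensions of a presentable $\infty$-category in \S\ref{s:coalg}. In \S\ref{s:tangent} we show that these account for all spectrum objects, and in \S\ref{s:cotangent} we compute the cotangent complex.

\subsection{Tangent categories of $\infty$-categories}\label{s:recall}
Let $\K$ be an $\infty$-category with finite limits and let $C\in\K$. An object of $\T_C\K=\Sp(\K_{/C})$ is a sequence of retract diagrams
\[ C\xrightarrow{s_n}E_n\xrightarrow{p_n}C \]
together with equivalences $E_n\simeq C\times_{E_{n+1}}C$ over and under $C$. For $q\colon D\to C$ we write $\Sigma^\infty_+(q)$ for an object of $\T_C\K$ which corepresents $M\mapsto\Map_{/C}(D,\Omega^\infty M)$, if there is one. The cotangent complex is $L_C=\Sigma^\infty_+(\id_C)$, and Quillen cohomology is
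\[ \mathrm H^n_Q(C;M)=\pi_0\Map_{/C}(C,\Omega^\infty(M[n])). \]

We write $\CAT$ and $\widehat\Spc$ for the $\infty$-categories of large $\infty$-categories and large spaces. We will use the following theorem, applied in a larger universe.

\begin{thm}[{\cite[Theorem 3.1.14, Corollary 3.3.1]{HNP}}]\label{t:HNP}
Let $\C$ be an $\infty$-category. The functor which sends a retract diagram $\C\xrightarrow{s}\E\to\C$ to $\Map_\E(s(-),s(-))$, viewed over and under $\Map_\C$, induces an equivalence
\[ G\colon\T_\C\CAT\xrightarrow{\ \simeq\ }\Sp\bigl(\Fun(\C^{\op}\times\C,\widehat\Spc)_{/\Map_\C}\bigr). \]
The right hand side is the $\infty$-category of diagrams of large spectra on $\Tw(\C)$.
\end{thm}

For the rest of this section $\K$ denotes either $\PrL$ or $\Logos$. In both cases $\K$ has finite limits, and they are computed in $\CAT$ \cite[5.5.3.13, 6.3.2.3]{HTT}. For $\C\in\K$ we let $\End(\C)\subseteq\Fun(\C,\C)$ be the full subcategory of accessible functors if $\K=\PrL$, and of accessible left exact functors if $\K=\Logos$. It contains the identity and is closed under finite limits. If $q\colon\X\to\C$ is a morphism in $\K$ with right adjoint $q^R$, then $qq^R\in\End(\C)$, and the counit makes it an object of $\End(\C)_{/\id}$.

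Recall that $\T\C$ is the $\infty$-category of excisive functors from finite pointed spaces to $\C$, and that the projection to $\C$ evaluates at the point \cite[\S7.3.1]{HA}. Exchanging the two variables therefore identifies $\Sp(\End(\C)_{/\id})$ with the $\infty$-category of vector fields on $\C$ if $\K=\PrL$, and with that of left exact vector fields if $\K=\Logos$. We will not distinguish between these descriptions.

\subsection{Coalgebras for a copointed endofunctor}\label{s:coalg}
Let $\C\in\K$ and let $\varepsilon\colon T\to\id$ be an object of $\End(\C)_{/\id}$. Write
\[ \Ins(T)=\C\times_{\C\times\C}\Fun(\Delta^1,\C) \]
for the $\infty$-category of objects $x$ equipped with a map $x\to Tx$.

\begin{defn}
The $\infty$-category of \textbf{coalgebras} for $T$ is
\[ \C_T=\Ins(T)\times_{\Ins(\id)}\C, \]
where $\Ins(T)\to\Ins(\id)$ is induced by $\varepsilon$ and $\C\to\Ins(\id)$ sends $x$ to $\id_x$. Its objects are pairs $(x,s)$ in which $s$ is a section of $\varepsilon_x\colon Tx\to x$. We write $p\colon\C_T\to\C$ for the projection.
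\end{defn}

Two formulas follow directly from the definition. For every functor $q\colon\D\to\C$ we have
\begin{equation}\label{e:lifts}
\Map_{/\C}(\D,\C_T)\simeq\fib_{\id_q}\bigl(\Nat(q,Tq)\to\Nat(q,q)\bigr).
\end{equation}
Next, the mapping space from $(x,s)$ to $(y,t)$ in $\C_T$ is
\begin{equation}\label{e:maps}
\Eq\bigl(\Map(x,y)\rightrightarrows\Map(x,Ty)\bigr)\times_{\Map(S^1,\Map(x,y))}\Map(x,y),
\end{equation}
where the parallel maps send $f$ to $T(f)s$ and to $tf$. Thus a morphism is a map $f\colon x\to y$ together with a homotopy $T(f)s\simeq tf$ over $y$. Both formulas are natural in all their variables, including $T$.

\begin{lem}\label{l:coalg}
The $\infty$-category $\C_T$ belongs to $\K$, and $p\colon\C_T\to\C$ is a conservative morphism of $\K$.
\end{lem}

\begin{proof}
As an iterated pullback of accessible $\infty$-categories along accessible functors, $\C_T$ is accessible \cite[5.4.6.6]{HTT}. Conservativity of $p$ is immediate from the definition.

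Consider a small diagram $K\to\C_T$ with image $q\colon K\to\C$, and let $\bar q\colon K^\triangleright\to\C$ be a colimit diagram extending $q$. Since $\bar q$ is a left Kan extension of $q$, the restriction $\Nat(\bar q,F)\to\Nat(q,F|_K)$ is an equivalence for every $F$. Taking $F=T\bar q$ and $F=\bar q$ in \eqref{e:lifts}, we see that our diagram extends to a lift of $\bar q$. Regarded as a functor of $(x,s)$, each term of \eqref{e:maps} carries this lift to a limit diagram. Hence the lift is a colimit diagram. It follows that $\C_T$ is presentable and that $p$ preserves colimits. This finishes the case $\K=\PrL$.

Now let $\K=\Logos$, let $K$ be finite and let $\bar q\colon K^\triangleleft\to\C$ be a limit diagram extending $q$. Since $T$ is left exact, both $\bar q$ and $T\bar q$ are right Kan extensions from $K$. By \eqref{e:lifts} the diagram again extends to a lift of $\bar q$. This lift is a limit diagram by \eqref{e:maps}, regarded as a functor of $(y,t)$. So $p$ preserves finite limits, and being conservative it reflects colimits and finite limits.

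By \cite[6.1.0.6, 6.1.3.9]{HTT}, a presentable $\infty$-category is an $\infty$-topos if and only if it has the following property. Given a transformation $\alpha\colon a\to b$ of $K^\triangleright$-diagrams which is Cartesian over $K$ and whose target is a colimit diagram, $a$ is a colimit diagram if and only if $\alpha$ is Cartesian. This property passes from $\C$ to $\C_T$, because $p$ preserves and reflects colimits and pullbacks.
\end{proof}

We will repeatedly use the following observation. If $p\colon\E\to\C$ is a conservative morphism of $\K$ and $F\colon\X\to\E$ is any functor between objects of $\K$, then $F$ belongs to $\K$ as soon as $pF$ does.

\begin{pro}\label{p:adjunction}
The functor $\End(\C)_{/\id}\to\K_{/\C}$ given by $T\mapsto\C_T$ has a left adjoint, which sends $q\colon\X\to\C$ to $qq^R$.
\end{pro}

\begin{proof}
By Lemma~\ref{l:coalg} and the observation above, every lift of $q$ to $\C_T$ belongs to $\K$. So the mapping space in $\K_{/\C}$ is given by \eqref{e:lifts}. Precomposition with $q^R$ is left adjoint to precomposition with $q$, which gives $\Nat(q,Fq)\simeq\Nat(qq^R,F)$ naturally in $F$. For $F=\id$ this carries $\id_q$ to the counit. Hence the right hand side of \eqref{e:lifts} is $\Map_{/\id}(qq^R,T)$.
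\end{proof}

\subsection{Identification of the tangent category}\label{s:tangent}
Being a right adjoint, $T\mapsto\C_T$ induces a functor on spectrum objects.

\begin{thm}\label{t:tangent}
For every $\C\in\K$ the functor
\[ \Psi\colon\Sp(\End(\C)_{/\id})\lrar\T_\C\K \]
induced by $T\mapsto\C_T$ is an equivalence.
\end{thm}

\begin{proof}
Let $U\colon\T_\C\K\to\T_\C\CAT$ be the forgetful functor, and consider
\[ B\colon\End(\C)_{/\id}\lrar\Fun(\C^{\op}\times\C,\widehat\Spc)_{/\Map_\C},\qquad B(T)=\Map_\C(-,T(-)). \]
The functor $B$ preserves finite limits, and it is fully faithful by the Yoneda lemma. It thus induces a fully faithful functor on spectrum objects, which we also denote by $B$. A spectrum object lies in the essential image of the latter if and only if each of its terms lies in that of the former. We make three claims.

\emph{(1) The functor $U$ is fully faithful.} Let $(\E_n,s_n,p_n)$ be an object of $\T_\C\K$. Under the equivalence $\E_n\simeq\C\times_{\E_{n+1}}\C$, both projections to $\C$ are identified with $p_n$. The two projections are jointly conservative, so $p_n$ is conservative. Consequently every functor over $\C$ between terms of two objects of $\T_\C\K$ belongs to $\K$. The mapping spaces in $\T_\C\K$ and in $\T_\C\CAT$ are therefore limits of the same towers.

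\emph{(2) The image of $GU$ is contained in the essential image of $B$.} The $n$-th term of $GU(\E_\bullet)$ is
\[ \Map_{\E_n}(s_n(-),s_n(-))\simeq\Map_\C(-,s_n^Rs_n(-)). \]
The functor $s_n^Rs_n$ is accessible, and it is left exact if $\K=\Logos$. The structure map to $\Map_\C$ comes from a transformation $s_n^Rs_n\to\id$ by the Yoneda lemma.

\emph{(3) There is an equivalence $GU\Psi\simeq B\Omega$.} Let $T$ be a pointed object of $\End(\C)_{/\id}$, with base point $\sigma\colon\id\to T$. The corresponding section $s\colon\C\to\C_T$ sends $x$ to $(x,\sigma_x)$. For the objects $sx$ and $sy$, naturality of $\sigma$ identifies both parallel maps in \eqref{e:maps} with $f\mapsto\sigma_yf$. So $\Map(sx,sy)$ is the space of maps $f\colon x\to y$ equipped with a loop at $\sigma_yf$ in $\Map_{/y}(x,Ty)$. That is,
\[ \Map_{\C_T}(sx,sy)\simeq\Map_\C(x,y\times_{Ty}y)=B(\Omega T)(x,y). \]
This equivalence lies over and under $\Map_\C$ and is natural in $T$. It therefore passes to spectrum objects.

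By (1) and Theorem~\ref{t:HNP} the functor $GU$ is fully faithful. So is $B\Omega$, and (3) shows that $\Psi$ is fully faithful. Finally, given $M\in\T_\C\K$, we may write $GU(M)\simeq B(N)$ by (2). Then $GU(M)\simeq GU\Psi(N[1])$ by (3), and so $M\simeq\Psi(N[1])$.
\end{proof}

From now on we identify the two sides by means of $\Psi$. For a vector field $N$ we write $\C[N]=\C_{\Omega^\infty N}$ for the associated split small extension. Its objects are the objects $x\in\C$ equipped with a derivation $L_x\to N_x$.

\begin{rem}
By claim (3), our identification differs by a shift from the one which reads off the coefficients from mapping spaces. The latter is the convention of \cite{HNP}. This is why the desuspension in their formula for the cotangent complex does not appear below.
\end{rem}

\subsection{The cotangent complex and Quillen cohomology}\label{s:cotangent}

\begin{pro}\label{p:cotangent}
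For every morphism $q\colon\X\to\C$ in $\K$ the object $\Sigma^\infty_+(q)$ exists. It is the suspension spectrum of $qq^R\in\End(\C)_{/\id}$. If $\K=\PrL$, then $L_\C$ is the vector field $x\mapsto L_x$. If $\K=\Logos$, then $L_\C$ is the universal left exact vector field under $x\mapsto L_x$.
\end{pro}

\begin{proof}
Proposition~\ref{p:adjunction} gives
\[ \Map_{/\C}(\X,\C[N])\simeq\Map_{/\id}(qq^R,\Omega^\infty N), \]
so we must show that the right hand side is corepresentable in $N$.

Choose a regular cardinal $\kappa$ such that $\C$ is $\kappa$-accessible, the subcategory $\C^\kappa$ of $\kappa$-compact objects is closed under finite limits, and $qq^R$ preserves $\kappa$-filtered colimits. Finite limits in $\C$ then commute with $\kappa$-filtered colimits. Let $\End^\kappa(\C)\subseteq\End(\C)$ consist of the functors which preserve $\kappa$-filtered colimits. Restriction identifies it with the $\infty$-category of all functors $\C^\kappa\to\C$ if $\K=\PrL$, and of left exact ones if $\K=\Logos$. In the second case we use that every cospan in $\C$ is a $\kappa$-filtered colimit of cospans in $\C^\kappa$ \cite[5.3.5.15]{HTT}. In particular $\End^\kappa(\C)$ is presentable, so that $qq^R$ has a suspension spectrum $L$ in $\Sp(\End^\kappa(\C)_{/\id})$.

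The inclusion $\End^\kappa(\C)\subseteq\End(\C)$ has a right adjoint $T\mapsto T^\kappa$, given by restriction to $\C^\kappa$ followed by left Kan extension. Both adjoints preserve finite limits and the identity functor. They therefore induce an adjunction on spectrum objects, and
\[ \Map(L,N)\simeq\Map(L,N^\kappa)\simeq\Map_{/\id}(qq^R,(\Omega^\infty N)^\kappa)\simeq\Map_{/\id}(qq^R,\Omega^\infty N). \]

Now take $q=\id$. The functor $\Omega^\infty\colon\T\C\to\Fun(\Delta^1,\C)$ has a left adjoint relative to $\C$, which sends $\id_x$ to $L_x$ \cite[\S7.3.2]{HA}. Hence $x\mapsto L_x$ is a vector field, and maps from it to a vector field $N$ are the same as sections of $\Omega^\infty N\to\id$. This proves the last two assertions.
\end{proof}

\begin{cor}
A class in $\mathrm H^n_Q(\C;N)$ is a homotopy class of families of cocycles $L_x\to N_x[n]$ depending coherently on $x\in\C$. If $\alpha$ is such a family with $n=1$, and $x_\alpha\to x$ is the small extension classified by $\alpha_x$, then the small extension of $\C$ classified by $\alpha$ is the $\infty$-category of objects $x$ equipped with a section of $x_\alpha\to x$.
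\end{cor}

\begin{proof}
The first assertion is Proposition~\ref{p:cotangent}. The functor $x\mapsto x_\alpha$ is the pullback of $\alpha\colon\id\to\Omega^\infty(N[1])$ along the zero section, and $T\mapsto\C_T$ preserves pullbacks.
\end{proof}

\begin{example}
If $\C$ is stable then $\T\C\simeq\C\times\C$. A vector field is then an accessible endofunctor, and $L_\C$ is the identity. For modules over a ring spectrum $R$, with coefficients given by tensoring with a bimodule, the Quillen cohomology of $\C$ is the topological Hochschild cohomology of $R$.
\end{example}

We now specialize to $\K=\Logos$. Recall that an $\infty$-topos $\X$ is $n$-localic if maps $\X\to\E$ in $\Logos$ are the same as maps between the $n$-topoi of $(n-1)$-truncated objects \cite[6.4.5.8]{HTT}. It is bounded if it is the colimit in $\Logos$ of its $n$-localic reflections \cite[\S A.7.1]{SAG}.

\begin{thm}\label{t:bounded}
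Let $N$ be a left exact vector field on an $\infty$-topos $\E$. Then $\E[N]\to\E$ restricts to an equivalence on $k$-truncated objects for every $k$. Consequently, if $\X$ is bounded then $\Sigma^\infty_+(q)\simeq0$ for every $q\colon\X\to\E$, and $q$ lifts uniquely to every small extension of $\E$.
\end{thm}

\begin{proof}
Write $T_n=\Omega^\infty(N[n])$. For $f\colon x\to y$ let $M(f)$ be the spectrum whose $n$-th space is $\Map_{/y}(x,T_ny)$. For fixed $x$ the functor $M\colon\E_{x/}\to\Sp$ is left exact, because each $T_n$ is. The functor
\[ \wtl M\colon(\E_{/x})_*\to\Sp,\qquad\wtl M(z)=\fib\bigl(M(x\to z)\to M(\id_x)\bigr) \]
is then left exact as well, and it sends $(\id,f)\colon x\to x\times y$ to $M(f)$. If $y$ is truncated, then some iterated loop object of $x\times y$ in $(\E_{/x})_*$ is zero. As $\Omega$ is invertible on spectra, it follows that $M(f)\simeq0$. Hence $T_0y\to y$ is an equivalence for every truncated $y$.

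The projection $\E[N]\to\E$ is conservative and left exact, so an object of $\E[N]$ is $k$-truncated if and only if its image is. The first assertion now follows from \eqref{e:lifts} and \eqref{e:maps}. It implies that $\Map(\X,\E[N])\to\Map(\X,\E)$ is an equivalence when $\X$ is $n$-localic, and hence also when $\X$ is bounded. So $\Map_{/\E}(\X,\E[N])$ is contractible for every $N$. The space of lifts of $q$ to a small extension is a path space in $\Map_{/\E}(\X,\E[N[1]])$, and is thus contractible too.
\end{proof}

\section{The tangent category of the point}

We now take $\K=\Logos$ and $\C=\Spc$. In \S\ref{s:lex} we make the tangent category explicit, and in \S\ref{s:points} we compute the cotangent complex of an $\infty$-topos at a point. Chromatic homotopy theory enters in \S\ref{s:chromatic}. The examples of Theorem~\ref{t:intro3} are constructed in \S\ref{s:germs}.

\subsection{Left exact functors on pointed spaces}\label{s:lex}
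For a transformation $T\to\id$ of endofunctors of $\Spc$ and a pointed space $(A,a)$, let $\wtl T(A,a)$ be the fiber of $TA\to A$ over $a$. We write $\Lex(-,-)$ for the $\infty$-category of accessible left exact functors.

\begin{lem}\label{l:pointed}
The construction $T\mapsto\wtl T$ is an equivalence $\End(\Spc)_{/\id}\simeq\Lex(\Spc_*,\Spc)$.
\end{lem}

\begin{proof}
The left fibration $\Spc_*\to\Spc$ is classified by the identity, which gives an equivalence $\Fun(\Spc,\Spc)_{/\id}\simeq\Fun(\Spc_*,\Spc)$. For a finite diagram $(A_k)$, the map $T(\lim A_k)\to\lim TA_k$ lies over $\lim A_k$. On the fibers over a point $(a_k)$ it is the corresponding comparison map for $\wtl T$ and the diagram $(A_k,a_k)$. Hence $T$ is left exact if and only if $\wtl T$ is. The same argument applies to $\kappa$-filtered colimits. Indeed, these commute with fibers, and every point of such a colimit comes from some stage.
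\end{proof}

\begin{cor}\label{c:point}
There is an equivalence $\T_\Spc\Logos\simeq\Lex(\Spc_*,\Sp)$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{t:tangent} and Lemma~\ref{l:pointed}.
\end{proof}

Every $N\in\Lex(\Spc_*,\Sp)$ satisfies $N(A)\simeq N(\Omega^kA)[k]$. It therefore annihilates truncated spaces and inverts maps with truncated fiber. Note also that every $\infty$-topos $\Spc_T$ is hypercomplete, since it has a conservative point.

\begin{example}\label{e:ultra}
Let $\U$ be a non-principal ultrafilter on $\mathbb N$. The spaces
\[ \colim_{J\in\U}\prod_{k\in J,\ k\geq n}\Omega^{k-n}A,\qquad n\geq0, \]
form a spectrum $N_\U(A)$. The functor $N_\U$ is accessible and left exact, and $\pi_0N_\U(A)$ is the ultraproduct of the groups $\pi_k(A)$ along $\U$.
\end{example}

For a pointed space $X$ let $\Lambda_X\in\Lex(\Spc_*,\Sp)$ be the functor whose value at $A$ has $n$-th space $\colim_k\Map_*(\Omega^kX,\Omega^{k-n}A)$.

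\begin{lem}\label{l:corep}
There is a natural equivalence $\map(\Lambda_X,N)\simeq N(X)$. In particular
\[ \pi_0\Map(\Lambda_X,\Lambda_{X'})\cong\colim_k\,[\Omega^kX',\Omega^kX]. \]
Thus $\Lambda_X\simeq\Lambda_{X'}$ if and only if $\Omega^kX\simeq\Omega^kX'$ for some $k$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the colimit of $\Spc_*\xrightarrow{\Omega}\Spc_*\xrightarrow{\Omega}\cdots$. This is the opposite of the Spanier--Whitehead $\infty$-category of $\Spc_*^{\op}$. It is therefore stable, and left exact functors $\Spc_*\to\Sp$ are the same as exact functors $\mathcal A\to\Sp$ \cite[\S C.1.1]{SAG}. The functor $\Lambda_X$ corresponds to $\map_{\mathcal A}(X,-)$, and the claims follow from the Yoneda lemma.
\end{proof}

\subsection{Tangent spectra}\label{s:points}
Let $p$ be a point of an $\infty$-topos $\X$, with inverse image $p^*\colon\X\to\Spc$ and direct image $p_*$. We put $L_p=\Sigma^\infty_+(p^*)$ and $\TT_p(\X;N)=\map(L_p,N)$. Thus $\Omega^\infty\TT_p(\X;N)$ is the space of extensions of $p$ to the thickened point $\Spc[N]$.

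Choose a small full subcategory $\X_0\subseteq\X$ such that every object of $\X$ receives an effective epimorphism from a coproduct of objects of $\X_0$. Let $\Nbd(p)$ be the $\infty$-category of pairs $(U,u)$ with $U\in\X_0$ and $u\in p^*U$.

\begin{pro}\label{p:nbd}
For every $T\in\End(\Spc)_{/\id}$ there is a natural equivalence
\[ \Map_{/\Spc}(\X,\Spc_T)\simeq\lim_{(U,u)\in\Nbd(p)}\wtl T(p^*U,u). \]
In particular $\TT_p(\X;N)\simeq\lim_{(U,u)}N(p^*U,u)$.
\end{pro}

\begin{proof}
For $F\in\X$ consider the map
\[ \colim_{(U,u)\in\Nbd(p)^{\op}}\Map(U,F)\lrar p^*F. \]
Its fiber over $v$ is the classifying space of the $\infty$-category of pairs $(U,u)\in\Nbd(p)$ with a map to $(F,v)$. This $\infty$-category is cofiltered. Indeed, a finite diagram in it has a limit $(W,w)$ over $(F,v)$ with $W\in\X$ and $w\in p^*W$, and $w$ lifts along some map $U\to W$ with $U\in\X_0$. So the displayed map is an equivalence. Taking $F$ terminal shows that $\Nbd(p)$ is itself cofiltered.

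For $F=p_*A$ we obtain $p^*p_*A\simeq\colim\Map(p^*U,A)$, and the counit is given by evaluation at $u$. Hence
\[ \wtl{p^*p_*}\simeq\colim_{(U,u)}\Map_*((p^*U,u),-). \]
We conclude by Proposition~\ref{p:adjunction}, Lemma~\ref{l:pointed} and the Yoneda lemma.
\end{proof}

\begin{cor}\label{c:etale}
Let $(X,x)$ be a pointed space. Then $\Map_{/\Spc}(\Spc_{/X},\Spc_T)\simeq\wtl T(\Omega X)$, naturally in $X$ and $T$. In particular $\TT_x(\Spc_{/X};N)\simeq N(X)[-1]$ and $L_x\simeq\Lambda_X[1]$. This cotangent complex vanishes if and only if the component of $x$ is truncated.
\end{cor}

\begin{proof}
Let $\X_0$ consist of the maps $*\to X$. Then $\Nbd(x)$ is the contractible space of paths ending at $x$, and the stalk of the corresponding neighborhood is $\Omega X$. Now apply Proposition~\ref{p:nbd} and Lemma~\ref{l:corep}.
\end{proof}

\subsection{Chromatic directions}\label{s:chromatic}
Fix a prime and a height $n\geq1$. The Bousfield--Kuhn functor $\Phi_n\colon\Spc_*\to\Sp_{T(n)}$ is accessible and left exact \cite{Bou,Kuh}. We need two further facts about it.
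\begin{enumerate}[(i)]
\item It factors through the localization $\Spc_*\to\Spc_{v_n}$ at the $v_n$-periodic equivalences. The $\infty$-category $\Spc_{v_n}$ is presentable, and the induced functor $\Spc_{v_n}\to\Sp_{T(n)}$ has a left adjoint $\Theta$ \cite[Theorem 2.2]{Heu}.
\item The functor $\Theta$ exhibits $\Sp_{T(n)}$ as the costabilization of $\Spc_{v_n}$ \cite[Theorem 3.3.4]{Shi}. That is, $E\mapsto(\Theta(E[-k]))_{k\geq0}$ is an equivalence from $\Sp_{T(n)}$ to the limit of the tower $\cdots\xrightarrow{\Sigma}\Spc_{v_n}\xrightarrow{\Sigma}\Spc_{v_n}$.
\end{enumerate}

\begin{thm}\label{t:chromatic}
The functor
\[ \Sp_{T(n)}^{\op}\lrar\T_\Spc\Logos,\qquad E\longmapsto N_E=\map(E,\Phi_n(-)), \]
is fully faithful. If $E$ is the $T(n)$-local sphere, then $N_E\simeq\Phi_n$ and $\TT_x(\Spc_{/X};N_E)\simeq\Phi_n(X)[-1]$.
\end{thm}

\begin{proof}
By (i), the $k$-th space of $N_E$ is the restriction to $\Spc_*$ of the functor on $\Spc_{v_n}$ corepresented by $\Theta(E[-k])$. Restriction along a localization is fully faithful. The Yoneda lemma and (ii) therefore give
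\[ \Map(N_E,N_{E'})\simeq\lim_k\Map\bigl(\Theta(E'[-k]),\Theta(E[-k])\bigr)\simeq\Map(E',E). \]
The last assertion is Corollary~\ref{c:etale}.
\end{proof}

\begin{rem}
By \cite{Heu} the functor $\Phi_n$ lifts to spectral Lie algebras in $\Sp_{T(n)}$. Limits of Lie algebras are computed on underlying spectra. Proposition~\ref{p:nbd} thus equips $\TT_p(\X;\Phi_n)$ with a spectral Lie algebra structure, for every $\infty$-topos $\X$ and every point $p$, as one would expect of a tangent complex.
\end{rem}

\subsection{Coherent $\infty$-topoi with a single point}\label{s:germs}
Call a space \textbf{coherent} if it has finitely many components and all of its homotopy groups are finite. For a coherent space $Y$ let $\C(Y)\subseteq\Spc_{/Y}$ be the full subcategory of maps with coherent domain. It is essentially small and closed under finite limits. We give it the finitary topology generated by the finite families which are jointly surjective on $\pi_0$.

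\begin{lem}\label{l:site}
The inclusion $\C(Y)\subseteq\Spc_{/Y}$ induces an equivalence $\Shv(\C(Y))^{\hyp}\simeq\Spc_{/Y}$.
\end{lem}

\begin{proof}
The maps $*\to Y$ span a full subcategory of $\C(Y)$ equivalent to $Y$. Restriction to it is a left exact localization $r$ from presheaves on $\C(Y)$ to $\Spc_{/Y}$, which extends the inclusion. Every covering sieve of an object $*\to Y$ is maximal, so $r$ factors through $\Shv(\C(Y))$.

Every object of $\C(Y)$ is covered by finitely many objects of the form $*\to Y$. Hence a map of sheaves which is inverted by $r$ is an effective epimorphism. The same holds for all its iterated diagonals, so the map is $\infty$-connective. Conversely, $r$ inverts all $\infty$-connective maps since $\Spc_{/Y}$ is hypercomplete.
\end{proof}

Now let $Y=(\cdots\to Y_1\to Y_0)$ be a tower of pointed connected coherent spaces whose connectivity tends to infinity. Let $\C$ be the colimit of the $\infty$-categories $\C(Y_i)$ along the base change functors. It has finite limits, and the images of the finite covering families of the $\C(Y_i)$ generate a finitary topology on it. We define the \textbf{germ} of $Y$ to be the $\infty$-topos
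\[ \G(Y)=\Shv(\C)^{\hyp}. \]
The $\infty$-topos of sheaves for a finitary topology on a small $\infty$-category with finite limits is coherent and locally coherent, and so is its hypercompletion \cite[A.3.1.3, A.2.2.2]{SAG}. This applies to $\G(Y)$.

\begin{thm}\label{t:germ}
Let $Y$ be a tower as above.
\begin{enumerate}
\item Let $\Z$ be an $\infty$-topos in which every object is the limit of its Postnikov tower. Then the $\infty$-category of geometric morphisms from $\Z$ to $\G(Y)$ is contractible. In particular $\G(Y)$ has an essentially unique point $p$.
\item For every $T\in\End(\Spc)_{/\id}$ we have $\Map_{/\Spc}(\G(Y),\Spc_T)\simeq\lim_i\wtl T(\Omega Y_i)$. In particular $\TT_p(\G(Y);N)\simeq\lim_iN(Y_i)[-1]$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Z$ be any hypercomplete $\infty$-topos. By \cite[6.2.3.20, 6.5.2.13]{HTT}, maps $\G(Y)\to\Z$ in $\Logos$ correspond to left exact functors $\C\to\Z$ which carry covering families to effective epimorphic families. A functor on $\C$ has these properties if and only if its restriction to each $\C(Y_i)$ does. Using Lemma~\ref{l:site} and \cite[6.3.5.6]{HTT} we get
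\begin{equation}\label{e:germ}
\Map_{\Logos}(\G(Y),\Z)\simeq\lim_i\Map_{\Logos}(\Spc_{/Y_i},\Z)\simeq\lim_i\Gamma(\Z;Y_i),
\end{equation}
where $\Gamma(\Z;A)$ denotes the global sections of the constant object with value $A$.

If $\Z$ is as in (1), then it is hypercomplete. Since the formation of constant objects commutes with truncation, \eqref{e:germ} becomes
\[ \lim_i\lim_k\Gamma(\Z;\tau_{\leq k}Y_i)\simeq\lim_k\lim_i\Gamma(\Z;\tau_{\leq k}Y_i). \]
This is contractible, because for fixed $k$ the space $\tau_{\leq k}Y_i$ is contractible for all large $i$. The hypothesis of (1) also holds for $\Fun(\Delta^1,\Z)$. So the $\infty$-category of geometric morphisms has a contractible space of objects and a contractible space of arrows. This proves (1).

The point $p$ is the one determined by the base points of the $Y_i$. Apply \eqref{e:germ} to the hypercomplete $\infty$-topoi $\Spc_T$ and $\Spc$ and take the fiber over $p$. We obtain $\lim_i\Map_{/\Spc}(\Spc_{/Y_i},\Spc_T)$, and (2) follows from Corollary~\ref{c:etale}.
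\end{proof}

For an infinite set $B$ of integers greater than $1$, let $Y^B$ be the tower
\[ Y^B_i=\prod_{k\in B,\ k>i}K(\ZZ/2,k), \]
whose transition maps are the inclusions.

\begin{cor}\label{c:many}
The $\infty$-topos $\G(Y^B)$ is not equivalent to $\Spc$. If $\G(Y^B)\simeq\G(Y^{B'})$, then $B$ and $B'$ differ by a finite set. Hence there are continuum many inequivalent hypercomplete, coherent and locally coherent $\infty$-topoi whose $\infty$-category of points is contractible.
\end{cor}

\begin{proof}
The transition maps of $Y^B$ have truncated fibers. Theorem~\ref{t:germ} therefore gives $\TT_p(\G(Y^B);N)\simeq N(Y^B_0)[-1]$. For the functor $N_\U$ of Example~\ref{e:ultra}, the group $\pi_{-1}\TT_p(\G(Y^B);N_\U)$ is the ultraproduct of the groups $\pi_kY^B_0$. It is non-zero if and only if $B\in\U$.

An equivalence of $\infty$-topoi preserves the unique point, and hence the tangent spectra. Those of $\Spc$ vanish, while every infinite set belongs to some non-principal ultrafilter. This proves the first assertion. If $B\setminus B'$ is infinite, then a non-principal ultrafilter containing it distinguishes $\G(Y^B)$ from $\G(Y^{B'})$. The case where $B'\setminus B$ is infinite is symmetric.
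\end{proof}

Our last example is invisible to the cotangent complex, but can be detected using coalgebras for a non-linear functor. Let
\[ Y_i=\prod_{m\geq i}K(\ZZ/2,2^m+1). \]
Define $Y_{i+1}\to Y_i$ by mapping the factor with index $m$ to the factor with index $m+1$ via $\Sq^{2^m}$. The components in the factors with index $i$ and $i+1$ are null.

\begin{cor}\label{c:acyclic}
For this tower the cotangent complex of $\G(Y)$ at its unique point vanishes, but $\G(Y)$ is not equivalent to $\Spc$.
\end{cor}

\begin{proof}
The operation $\Sq^{2^m}$ vanishes on classes of degree $2^m-1$. So the transition maps of $Y$ become null after looping twice. For every $N$ the tower $N(Y_i)\simeq N(\Omega^2Y_i)[2]$ therefore has null transition maps. By Theorem~\ref{t:germ} all tangent spectra vanish, that is, $L_p\simeq0$.

Put $Z_i=\Omega Y_i=\prod_{m\geq i}K(\ZZ/2,2^m)$, with fundamental classes $\iota_m$. The transition maps of the tower $Z$ are given by cup squares. For $m\geq j$, the map $Z_j\to Z_0$ thus pulls $\iota_{m+j}$ back to $\iota_m^{2^j}$. This class is non-zero, since by Serre's computation the mod $2$ cohomology of $K(\ZZ/2,2^m)$ is a polynomial ring. Hence none of the maps $Z_j\to Z_0$ is null.

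Let $T\in\End(\Spc)_{/\id}$ correspond to the accessible left exact functor $\wtl T=\colim_j\Map_*(Z_j,-)$. Theorem~\ref{t:germ} gives
\[ \Map_{/\Spc}(\G(Y),\Spc_T)\simeq\lim_i\colim_j\Map_*(Z_j,Z_i). \]
The identity and the constant map of the tower $Z$ define two points of this space. They lie in different components, as their images in $\colim_j[Z_j,Z_0]$ differ. On the other hand $\Map_{/\Spc}(\Spc,\Spc_T)$ is contractible, because $\Spc$ is initial in $\Logos$.
\end{proof}

\end{document}
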